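\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,tikz}
\usepackage{microtype}
\usepackage[hypertexnames=false]{hyperref}

\title{Colouring Square-Free Graphs with No Induced Eight-Vertex Path Is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\NP}{{\sf NP}}
\newcommand{\ssi}{\subseteq_i}
\newcounter{myclaim}
\newcommand{\clm}[1]{\medskip\refstepcounter{myclaim}\noindent{\bf Claim \themyclaim. }{\em #1}\\}
\newcommand{\restated}[2]{\medskip\noindent{\bf Theorem~\ref{#1} (restated).} {\em #2}}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(H_1,H_2)$-free if neither~$H_1$ nor~$H_2$ occurs in it as an induced subgraph.
In 2018, Gaspers, Huang and Paulusma showed that {\sc Colouring} on $(C_4,P_t)$-free graphs is polynomial-time solvable for $t\leq 6$ and \NP-complete for $t\geq 9$, which left two cases open.
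We settle the case $t=8$ by proving that {\sc Colouring} is \NP-complete even for $(C_4,P_8,2P_4)$-free graphs.
The proof resembles a reduction of Blanch\'e, Dabrowski, Johnson and Paulusma from {\sc Exact $3$-Cover} but avoids induced squares while keeping induced paths short.
Together with known results, this determines the complexity of {\sc Colouring} for $(C_s,P_t)$-free graphs for all $s\geq 4$ and all~$t$, and for $(C_4,H)$-free graphs for all connected~$H$, apart from the single class of $(C_4,P_7)$-free graphs.
\end{abstract}

\section{Introduction}\label{s-intro}

A {\em $k$-colouring} of a graph gives each vertex one of~$k$ colours so that the two ends of every edge are coloured differently.
The {\sc Colouring} problem takes a graph~$G$ and an integer~$k$ and asks whether~$G$ has a $k$-colouring.
The problem is \NP-complete, and much work has gone into finding out which forbidden induced subgraphs make it tractable.
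For one forbidden graph, the answer was given by Kr\'al', Kratochv\'{\i}l, Tuza and Woeginger~\cite{KKTW01}.
For two forbidden graphs only parts of the answer are known; see the survey~\cite{GJPS17}.

A much-studied case is that of forbidding a cycle~$C_s$ and a path~$P_t$ (see, for instance,~\cite{GHP19,GPS14,HH17,HJP15}).
For cycles on at least five vertices, the complexity has been known since 2001.

\begin{theorem}[\cite{KKTW01}]\label{t-long}
Let $s\geq 5$. On $(C_s,P_t)$-free graphs, {\sc Colouring} is polynomial-time solvable if $t\leq 4$ and \NP-complete if $t\geq 5$.
\end{theorem}

Forbidding the {\em square}~$C_4$ has a different effect.
For all fixed~$k$ and~$t$, one can decide in polynomial time whether a $(C_4,P_t)$-free graph has a $k$-colouring~\cite{GPS14}.
Any hardness proof for these graphs must therefore use an unbounded number of colours (unless ${\sf P}=\NP$).
Malyshev~\cite{Ma14} showed that {\sc Colouring} is polynomial-time solvable for $(C_4,P_5)$-free graphs.
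Gaspers, Huang and Paulusma extended this and also gave the first hardness result.

\begin{theorem}[\cite{GHP19}]\label{t-ghp}
On $(C_4,P_t)$-free graphs, {\sc Colouring} is polynomial-time solvable if $t\leq 6$ and \NP-complete if $t\geq 9$.
\end{theorem}

This leaves the cases $t=7$ and $t=8$.
Later work includes a polynomial-time algorithm of Cameron, Huang, Penev and Sivaraman~\cite{CHPS20} for $(C_4,C_5,P_7)$-free graphs, but as far as we know neither bound in Theorem~\ref{t-ghp} has been improved.
In Section~\ref{s-main} we settle the case $t=8$.
Here~$\chi$ and~$\omega$ denote the chromatic number and the clique number, and~$2P_4$ is the disjoint union of two copies of~$P_4$.

\begin{theorem}\label{t-main}
{\sc Colouring} is \NP-complete for $(C_4,P_8,2P_4)$-free graphs.
This holds even for instances $(G,k)$ with $k=\omega(G)$ and $\chi(G)\leq k+1$.
\end{theorem}

Our reduction resembles the one by which Blanch\'e, Dabrowski, Johnson and Paulusma~\cite{BDJP19} proved {\sc Colouring} hard for a subclass of $(P_6,\overline{P_6})$-free graphs.
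We follow them in reducing from {\sc Exact $3$-Cover}, in which~$q$ out of~$k$ given triples must be chosen to cover~$3q$ elements.
In terms of colourings, their idea is as follows.
A clique with one vertex per triple gives names to the~$k$ colours.
A second clique on $k-q$ vertices, which we call an {\em absorber}, uses up all but~$q$ of them.
Each element is a vertex adjacent to the whole absorber and to the triples that do not contain it.
It must therefore be coloured with one of the~$q$ surviving triples, and that triple must contain it.

This graph has many induced squares: take two elements, a vertex of the absorber and a triple that contains neither element.
Our construction differs in three ways.
First, every vertex that tests the choice of colours receives an absorber of its own, and one further clique forces all the absorbers to use the same colours.
This removes the squares but lengthens the induced paths.
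An induced~$P_8$ now appears when the list of colours allowed at one test vertex meets two other lists in different colours.
Second, to avoid such overlaps, we split each triple into four colours, so that the lists become the edges of a disjoint union of claws.
After this split, triples with a common element no longer interact.
Third, we restore the interaction by placing quotas on pairwise disjoint sets of colours.
Because these sets are disjoint, the quotas can be enforced without any absorbers, and so they create neither a square nor a long path.

The use of a clique to name the colours and so to simulate lists is standard; compare~\cite{GHP19}.
That constraints forming a forest of small stars can make an easy selection problem hard has also been seen before, for example for spanning trees by Darmann, Pferschy, Schauer and Woeginger~\cite{DPSW11}.

In Section~\ref{s-class} we combine Theorem~\ref{t-main} with known results to obtain two classifications, each with one exception (see also Table~\ref{tab}).
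We write $H\ssi G$ if~$H$ is an induced subgraph of~$G$.

\begin{theorem}\label{t-cycles}
Let $s\geq 4$ and $t\geq 1$ with $(s,t)\neq(4,7)$.
Then {\sc Colouring} for $(C_s,P_t)$-free graphs is polynomial-time solvable if $t\leq 4$, or if $s=4$ and $t\leq 6$, and it is \NP-complete in all other cases.
\end{theorem}

\begin{theorem}\label{t-square}
Let $H\neq P_7$ be a graph that is connected or has at least four vertices in every component.
Then {\sc Colouring} for $(C_4,H)$-free graphs is polynomial-time solvable if $H\ssi P_6$, and it is \NP-complete in all other cases.
\end{theorem}

\begin{table}[h]
\centering
\setlength{\tabcolsep}{7pt}
\begin{tabular}{r|ccccc}
$s\backslash t$ & $\leq 4$ & $5,6$ & $7$ & $8$ & $\geq 9$\\
\hline
$4$      & P & P     & ?     & \fbox{\NP-c} & \NP-c\\
$\geq 5$ & P & \NP-c & \NP-c & \NP-c        & \NP-c
\end{tabular}
\medskip
\caption{\label{tab}{\sc Colouring} for $(C_s,P_t)$-free graphs with $s\geq 4$. Polynomial cases are marked~P and \NP-complete cases \NP-c. The boxed entry is Theorem~\ref{t-main}; the other known entries come from Theorems~\ref{t-long} and~\ref{t-ghp}.}
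\end{table}

We do not settle the exceptional case, and we leave it as an open problem:
\begin{itemize}
\item what is the complexity of {\sc Colouring} for $(C_4,P_7)$-free graphs?
\end{itemize}
At the end of Section~\ref{s-main} we explain why our construction cannot prove this case hard.
A polynomial-time algorithm for it would also cover the well-studied class of $(C_4,4P_1)$-free graphs (see~\cite{LM17,RT26}), since $4P_1\ssi P_7$.

\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple.
We write~$C_r$ and~$P_r$ for the cycle and the path with~$r$ vertices, $rG$ for the disjoint union of~$r$ copies of~$G$, and~$\overline{G}$ for the complement of~$G$.
The {\em claw}~$K_{1,3}$ is the star with three leaves.
A {\em star forest} is a graph in which every edge has an end of degree~$1$.
A graph is {\em $(H_1,\ldots,H_p)$-free} if none of $H_1,\ldots,H_p$ is isomorphic to an induced subgraph of it.

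The set of neighbours of a vertex~$v$ is denoted by~$N(v)$.
Two vertices~$u$ and~$v$ are {\em true twins} if $N(u)\cup\{u\}=N(v)\cup\{v\}$.
Two disjoint vertex sets are {\em complete} to each other if all edges between them are present, and {\em anti-complete} if none is.
A {\em vertex cover} is a set of vertices that contains an end of every edge.
A graph is {\em split} if its vertex set is the union of a clique and an independent set; split graphs are $C_4$-free.
We will repeatedly use the fact that an induced path contains at most two vertices of any clique, and that two such vertices are consecutive on the path.

An instance of {\sc Exact $3$-Cover} consists of a set~$W$ of~$3q$ elements and a family~$U$ of $3$-element subsets of~$W$.
The question is whether~$U$ contains an {\em exact cover}, that is, $q$ pairwise disjoint triples.
This problem is \NP-complete~\cite{GJ79}.

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

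In Section~\ref{s-aux} we turn {\sc Exact $3$-Cover} into a covering problem on star forests.
In Section~\ref{s-constr} we encode that problem as a colouring problem and study the induced subgraphs of the resulting graph.
We put the two steps together in Section~\ref{s-final}.

\subsection{An Auxiliary Problem}\label{s-aux}

An instance~$I$ of {\sc Quota Cover} consists of a graph~$F$, a partition of~$V(F)$ into classes $K_1,\ldots,K_p$, and integers $d_1,\ldots,d_p$ with $1\leq d_i\leq |K_i|$, called {\em quotas}.
A set $S\subseteq V(F)$ {\em meets the quotas} if $|S\cap K_i|=d_i$ for every~$i$.
A {\em solution} of~$I$ is a vertex cover of~$F$ that meets the quotas, and the question is whether~$I$ has a solution.

\begin{lemma}\label{l-quota}
{\sc Quota Cover} is \NP-complete, even if~$F$ is a disjoint union of claws.
\end{lemma}

\begin{proof}
Membership in \NP\ is clear.
Let $(W,U)$ be an instance of {\sc Exact $3$-Cover} with $|W|=3q$ and $|U|=k$.
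We may assume that every element lies in some triple, as otherwise there is no exact cover.
Then $k\geq q$.
If $k=q$ then~$U$ itself is an exact cover, so we may also assume that $k>q$.

For each triple $u\in U$, the graph~$F$ has a claw with centre~$r_u$ and leaves~$x_{u,w}$ for $w\in u$.
These claws are the components of~$F$.
The classes and quotas are as follows:
\begin{itemize}
\item the class $R=\{r_u \mid u\in U\}$ has quota $k-q$;
\item for each $w\in W$, the class $X_w=\{x_{u,w}\mid u\in U,\ w\in u\}$ has quota~$1$.
\end{itemize}
By our assumptions, each quota lies between~$1$ and the size of its class.

Suppose that $U'\subseteq U$ is an exact cover, and let
\[
S=\{r_u\mid u\in U\setminus U'\}\ \cup\ \{x_{u,w}\mid u\in U',\ w\in u\}.
\]
From each claw, $S$ contains the centre or all three leaves, so~$S$ is a vertex cover.
It contains $k-q$ vertices of~$R$.
It also contains exactly one vertex of each~$X_w$, because~$w$ lies in exactly one triple of~$U'$.
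So~$S$ is a solution.

Conversely, let~$S$ be a solution and put $U'=\{u\in U\mid r_u\notin S\}$.
The quota of~$R$ gives $|U'|=q$.
As~$S$ is a vertex cover, $x_{u,w}\in S$ whenever $u\in U'$ and $w\in u$.
If two triples of~$U'$ shared an element~$w$, then~$S$ would contain two vertices of~$X_w$, exceeding its quota.
Hence~$U'$ is an exact cover.\qed
\end{proof}

\subsection{The Construction}\label{s-constr}

Let~$I$ be an instance of {\sc Quota Cover}, with notation as in its definition.
Put
\[
K=V(F),\qquad d=\sum_{i=1}^p d_i,\qquad h=|K|-d=\sum_{i=1}^p\bigl(|K_i|-d_i\bigr).
\]
Each term of the last sum is non-negative, so $h-|K_i|+d_i\geq 0$ for every~$i$.
We build a graph~$G_I$ as follows (see \figurename~\ref{fig}).
\begin{itemize}
\item Make~$K$ into a clique.
\item Add a clique~$Y$ of size~$d$.
\item For each $i\in\{1,\ldots,p\}$, add a clique~$M_i$ of size $h-|K_i|+d_i$ that is complete to $K_i\cup Y$.
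\item For each $e\in E(F)$, add a vertex~$z_e$ that is adjacent to every vertex of~$K$ except the two ends of~$e$.
\item For each $e\in E(F)$, add a clique~$A_e$ of size~$h$ that is complete to $Y\cup\{z_e\}$.
\end{itemize}
There are no other edges.
In particular, $K$ is anti-complete to~$Y$, and $Z=\{z_e\mid e\in E(F)\}$ is an independent set.
The cliques~$A_e$ are the absorbers of Section~\ref{s-intro}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.9,
  blob/.style={draw,thick,rounded corners,minimum width=1cm,minimum height=0.6cm},
  dot/.style={circle,fill=black,inner sep=1.8pt}]
\draw[thick,rounded corners] (-0.8,4) rectangle (8.8,4.7);
\node at (4,4.35) {$K$};
\node[blob] (M1) at (0,2) {$M_1$};
\node at (1.25,2) {$\cdots$};
\node[blob] (Mp) at (2.5,2) {$M_p$};
\node[dot,label=left:$z_e$] (ze) at (5.5,2.8) {};
\node[dot,label=right:$z_f$] (zf) at (8,2.8) {};
\node[blob] (Ae) at (5.5,1.6) {$A_e$};
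\node at (6.75,1.6) {$\cdots$};
\node[blob] (Af) at (8,1.6) {$A_f$};
\node[blob,minimum width=2cm] (Y) at (4,0) {$Y$};
\draw (M1) -- node[left] {$K_1$} (0,4);
\draw (Mp) -- node[left] {$K_p$} (2.5,4);
\draw (ze) -- node[left] {$K\setminus e$} (5.5,4);
\draw (zf) -- node[right] {$K\setminus f$} (8,4);
\draw[very thick] (ze)--(Ae) (zf)--(Af) (Y)--(M1) (Y)--(Mp) (Y)--(Ae) (Y)--(Af);
\end{tikzpicture}
\caption{\label{fig}The graph~$G_I$. Boxes are cliques, and thick lines join sets that are complete to each other. A thin line is labelled with the common neighbourhood in~$K$ of the vertices at its lower end.}
\end{figure}

\begin{lemma}\label{l-colour}
The graph~$G_I$ has a $|K|$-colouring if and only if~$I$ has a solution.
Moreover, $\omega(G_I)=|K|$ and $\chi(G_I)\leq |K|+1$.
\end{lemma}

\begin{proof}
We use the elements of~$K$ as colours.
For every $S\subseteq K$ of size~$d$ and every~$i$, we have
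\begin{equation}\label{e-count}
|K\setminus(S\cup K_i)|\ =\ h-|K_i|+|S\cap K_i|\ =\ |M_i|+|S\cap K_i|-d_i.
\end{equation}

First let~$c$ be a $|K|$-colouring of~$G_I$.
Since~$K$ is a clique, we can rename the colours so that $c(v)=v$ for all $v\in K$.
Let~$S$ be the set of colours used on~$Y$, so $|S|=d$.
The clique~$M_i$ receives $|M_i|$ distinct colours from $K\setminus(S\cup K_i)$.
By~\eqref{e-count}, this gives $|S\cap K_i|\geq d_i$.
Both sides of this inequality sum to~$d$ over all~$i$, so equality holds for every~$i$, and~$S$ meets the quotas.
Now let $e\in E(F)$.
The clique~$A_e$ is complete to~$Y$ and has size $h=|K\setminus S|$, so it uses every colour outside~$S$.
Hence $c(z_e)\in S$.
The neighbours of~$z_e$ in~$K$ force~$c(z_e)$ to be an end of~$e$.
Thus~$S$ is a vertex cover of~$F$, and so it is a solution.

Next let $S\subseteq K$ be any set that meets the quotas; such a set exists because $d_i\leq|K_i|$.
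Give each $v\in K$ the colour~$v$.
Colour~$Y$ with the colours in~$S$, each~$A_e$ with those in $K\setminus S$, and each~$M_i$ with those in $K\setminus(S\cup K_i)$.
By~\eqref{e-count}, each of these cliques has exactly as many colours available as it has vertices, and we obtain a $|K|$-colouring of $G_I-Z$.
One new colour on the independent set~$Z$ then shows that $\chi(G_I)\leq|K|+1$.
If~$S$ is a solution, we can instead colour each~$z_e$ with an end of~$e$ that lies in~$S$.
This colour appears neither on~$A_e$ nor on the neighbours of~$z_e$ in~$K$, so~$G_I$ has a $|K|$-colouring.

Finally, a clique that avoids~$Z$ has at most~$|K|$ vertices, as $G_I-Z$ has a $|K|$-colouring.
A clique that contains~$z_e$ lies in $A_e\cup\{z_e\}$ or in $(K\setminus e)\cup\{z_e\}$, and these sets have sizes $h+1\leq|K|$ and $|K|-1$.
Since~$K$ is a clique, $\omega(G_I)=|K|$.\qed
\end{proof}

\begin{lemma}\label{l-free}
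If~$F$ is a star forest, then~$G_I$ is $(C_4,P_8,2P_4)$-free.
\end{lemma}

\begin{proof}
Let~$G^*$ be the graph built in the same way as~$G_I$, but with a single vertex~$y$, $m_i$ or~$a_e$ in place of each clique~$Y$, $M_i$ or~$A_e$, respectively.
Any two vertices in the same one of these cliques are true twins in~$G_I$.
None of~$C_4$, $P_8$ and~$2P_4$ has a pair of true twins, so an induced copy of one of them in~$G_I$ uses at most one vertex from each such clique.
It is therefore enough to prove that~$G^*$ is $(C_4,P_8,2P_4)$-free.

Let~$M$ be the set of all vertices~$m_i$ and let~$A$ be the set of all vertices~$a_e$.
The following properties of~$G^*$ are immediate from the construction.
\begin{enumerate}
\item[(a)] Each component of $G^*-(K\cup\{y\})$ is a single vertex~$m_i$ or an edge~$a_ez_e$.
\item[(b)] The set $N(y)=M\cup A$ is independent, and the set of non-neighbours of~$y$ is $K\cup Z$.
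\item[(c)] Each vertex of $K\cup Z$ has exactly one neighbour in~$N(y)$: for $v\in K_i$ it is~$m_i$, and for~$z_e$ it is~$a_e$.
\end{enumerate}

\clm{\label{c-square}$G^*$ is $C_4$-free.}
If an induced~$C_4$ contained~$y$, then the vertex opposite~$y$ would be a non-neighbour of~$y$ with two neighbours in~$N(y)$.
This contradicts~(b) and~(c).
So any induced~$C_4$ lies in $G^*-y$.
In that graph the vertices of~$A$ have degree~$1$, so the cycle lies in $K\cup M\cup Z$.
But this set induces a split graph, with clique~$K$ and independent set $M\cup Z$.
This proves Claim~\ref{c-square}.

\medskip
\noindent
The next claim is the only place where we use the assumption on~$F$.

\clm{\label{c-key}Let~$Q$ be an induced path on at least four vertices with $V(Q)\subseteq K\cup Z$.
Then~$Q$ has exactly four vertices, and every vertex of $Z\setminus V(Q)$ has a neighbour on~$Q$.}
The path~$Q$ has at most two vertices in~$K$, and if it has two then they are consecutive.
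Its other vertices lie in the independent set~$Z$.
Hence $Q=z_f\,v\,v'\,z_g$ for some $v,v'\in K$ and $f,g\in E(F)$.
As~$Q$ is induced, $z_f$ is non-adjacent to~$v'$ and~$z_g$ is non-adjacent to~$v$.
In other words, $v'$ is an end of~$f$ and~$v$ is an end of~$g$.

Suppose that some $z_e\in Z\setminus V(Q)$ has no neighbour on~$Q$.
The only non-neighbours of~$z_e$ in~$K$ are the ends of~$e$, so $e=vv'$.
Since $e\neq f$ and $e\neq g$, both ends of~$e$ have degree at least~$2$ in~$F$.
This is impossible in a star forest, which proves Claim~\ref{c-key}.

\clm{\label{c-path}$G^*$ is $P_8$-free.}
Suppose that~$P$ is an induced path on eight vertices.
If $y\notin V(P)$, delete from~$P$ its vertices in~$K$.
There are at most two of these and they are consecutive, so at most two subpaths remain.
By~(a), each of them has at most two vertices.
Then~$P$ has at most six vertices, a contradiction.
Hence $y\in V(P)$.

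Deleting~$y$ splits~$P$ into two subpaths~$P'$ and~$P''$, one of which may be empty.
They are anti-complete to each other, so one of them, say~$P'$, avoids the clique~$K$.
By~(a), $P'$ has at most two vertices, and so~$P''$ has at least five.
Let~$Q$ be the path obtained from~$P''$ by deleting the end that is adjacent to~$y$.
No vertex of~$Q$ is adjacent to~$y$, so $V(Q)\subseteq K\cup Z$ by~(b).
By Claim~\ref{c-key}, $Q$ has exactly four vertices.
It follows that~$P'$ has exactly two vertices, and by~(a) these are~$a_e$ and~$z_e$ for some $e\in E(F)$.
Now~$z_e$ is not on~$Q$ and has no neighbour on~$Q$, contradicting Claim~\ref{c-key}.
This proves Claim~\ref{c-path}.

\clm{\label{c-two}$G^*$ is $2P_4$-free.}
Suppose that~$Q$ and~$Q'$ are the two components of an induced~$2P_4$.
They cannot both meet the clique~$K$, so we may assume that~$Q'$ avoids~$K$.
Then~$Q'$ contains~$y$, by~(a).
By~(b), the set $\{y\}\cup M\cup A$ induces a star, which has no induced~$P_4$.
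So~$Q'$ also contains a vertex $z_e\in Z$.
As~$Q$ is anti-complete to~$y$, we have $V(Q)\subseteq K\cup Z$ by~(b).
But~$z_e$ has no neighbour on~$Q$, contradicting Claim~\ref{c-key}.
This proves Claim~\ref{c-two} and the lemma.\qed
\end{proof}

\subsection{The Final Proof}\label{s-final}

\restated{t-main}{{\sc Colouring} is \NP-complete for $(C_4,P_8,2P_4)$-free graphs.
This holds even for instances $(G,k)$ with $k=\omega(G)$ and $\chi(G)\leq k+1$.}

\begin{proof}
The problem is in \NP.
Let~$I$ be an instance of {\sc Quota Cover} in which~$F$ is a disjoint union of claws.
By Lemma~\ref{l-quota}, it is \NP-complete to decide whether such an instance has a solution.
Each of the cliques~$Y$, $M_i$ and~$A_e$ has at most~$|K|$ vertices, so~$G_I$ can be built in polynomial time.
As~$F$ is a star forest, $G_I$ is $(C_4,P_8,2P_4)$-free by Lemma~\ref{l-free}.
By Lemma~\ref{l-colour}, $(G_I,|K|)$ is an instance of the stated form, and it is a yes-instance exactly when~$I$ has a solution.\qed
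\end{proof}

\begin{remark}
No other choice of~$F$ yields hardness for $P_7$-free graphs.
If $h=0$, then~$K$ itself is a solution of~$I$, so let $h\geq 1$.
Suppose that~$F$ has two distinct edges $e=vv'$ and $f=v'v''$.
Choose $y\in Y$, $a_e\in A_e$ and $a_f\in A_f$.
Then $z_e\,a_e\,y\,a_f\,z_f\,v\,v'$ is an induced~$P_7$ in~$G_I$.
So~$G_I$ can be $P_7$-free only if the edges of~$F$ are pairwise disjoint.
In that case~$I$ has a solution if and only if each edge can be assigned to a class containing one of its ends, with at most~$d_i$ edges assigned to~$K_i$ for every~$i$.
This is a bipartite matching problem, which can be solved in polynomial time.
\end{remark}

\section{The Proofs of Theorems~\ref{t-cycles} and~\ref{t-square}}\label{s-class}

\restated{t-cycles}{Let $s\geq 4$ and $t\geq 1$ with $(s,t)\neq(4,7)$.
Then {\sc Colouring} for $(C_s,P_t)$-free graphs is polynomial-time solvable if $t\leq 4$, or if $s=4$ and $t\leq 6$, and it is \NP-complete in all other cases.}

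\begin{proof}
For $s\geq 5$ this is Theorem~\ref{t-long}, and for $s=4$ and $t\leq 6$ it is part of Theorem~\ref{t-ghp}.
If $s=4$ and $t\geq 8$, then every $(C_4,P_8)$-free graph is $(C_s,P_t)$-free, and we apply Theorem~\ref{t-main}.\qed
\end{proof}

The second classification needs two more known results.

\begin{lemma}[\cite{EHK98}]\label{l-girth}
For each fixed $p\geq 3$, {\sc Colouring} is \NP-complete on graphs with no cycle of length at most~$p$.
\end{lemma}

\begin{lemma}[\cite{KKTW01}]\label{l-claw}
{\sc Colouring} is \NP-complete on $(C_4,K_{1,3})$-free graphs.
\end{lemma}

\restated{t-square}{Let $H\neq P_7$ be a graph that is connected or has at least four vertices in every component.
Then {\sc Colouring} for $(C_4,H)$-free graphs is polynomial-time solvable if $H\ssi P_6$, and it is \NP-complete in all other cases.}

\begin{proof}
If $H\ssi P_6$, then every $(C_4,H)$-free graph is $(C_4,P_6)$-free, and we apply Theorem~\ref{t-ghp}.
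So assume that $H\not\ssi P_6$.

If~$H$ contains a cycle, we apply Lemma~\ref{l-girth} with $p=\max\{4,|V(H)|\}$.
If~$H$ is a forest with a vertex of degree at least~$3$, then $K_{1,3}\ssi H$ and we apply Lemma~\ref{l-claw}.
In the remaining case every component of~$H$ is a path.
If~$H$ is connected, then $P_8\ssi H$, because $H\not\ssi P_6$ and $H\neq P_7$.
If~$H$ is disconnected, then it has two components with at least four vertices each, so $2P_4\ssi H$.
Either way, every $(C_4,P_8,2P_4)$-free graph is $(C_4,H)$-free, and the problem is \NP-complete by Theorem~\ref{t-main}.\qed
\end{proof}

\end{document}
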